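\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Lat}{{\cal L}}
\newcommand{\im}{\operatorname{im}}

\begin{document}
\begin{center}
{\bf A SHORT PROOF OF THE ASYMPTOTIC FORMULA\\ FOR BINARY CODES AND BINARY MATROIDS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{quote}
A{\scriptsize BSTRACT}: {\footnotesize We give a short, self-contained proof of Wild's two-sided estimate for the number of inequivalent binary codes of length $n$, that is, of nonisomorphic binary matroids on $n$ points. It rests on two bounds for the number of codes fixed by a permutation, both depending only on its number of cycles.}
\end{quote}

{\bf 1. Introduction}

A {\it binary $n$-code} is a linear subspace of $V:=GF(2)^n$. Each $\sigma\in S_n$ acts on $V$ by the linear map $T_\sigma$ that sends the unit vector $e_i$ to $e_{\sigma(i)}$, and codes in the same orbit are called {\it equivalent}. Write $G(n)$ for the number of binary $n$-codes and $b(n)$ for the number of orbits. Passing from a binary matroid to its cycle space shows that $b(n)$ also counts the isomorphism types of binary matroids on $n$ points. Problem 14.5.4 of [O] asks how fast $b(n)$ grows, and the answer is
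\begin{equation}\label{asym}
b(n)\ \sim\ G(n)/n!\,.
\end{equation}
Wild stated this in [W1]. After Lax [L] had found a gap in the argument, proofs were given by Wild [W2] and by Hou [H2]. The main theorem of [W2] goes further and determines the relative error in \eqref{asym} up to a factor $2^{\pm 0.0001}$. That theorem is our goal.

The starting point is the usual one. If $\Lat(T_\sigma)$ denotes the set of $T_\sigma$-invariant subspaces of $V$, then by the Cauchy--Frobenius lemma
\begin{equation}\label{CF}
n!\,b(n)\ =\ G(n)+\sum_{\sigma\neq id}|\Lat(T_\sigma)|.
\end{equation}
In [W2] the summands are estimated through the primary decomposition of $T_\sigma$, followed by a case analysis in two parameters. We need only the number $r=r(\sigma)$ of cycles of $\sigma$, fixed points included. If $r$ is small, there are few invariant subspaces because each is generated by $r$ vectors. For all other $r$ it suffices to observe that an invariant subspace lies between its image under $T_\sigma-I$ and the preimage of that image.

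Section 2 carries this out and proves \eqref{asym}. Section 3 adds the exact contribution of the transpositions and obtains the Theorem. The constants $1.2499$ and $1.2501$ printed in the 2004 preprint [W2] have to read $0.2499$ and $0.2501$: a factor $2$ is lost in the last step there, and the lower bound as printed is false. We prove the corrected statement and explain the slip after the proof. Section 4 compares our argument with earlier ones.

Logarithms are to base $2$, and the constants implied by $O(\cdot)$ are absolute.

\vskip 0.6cm

{\bf 2. The short proof of $b(n)\sim G(n)/n!$}

We begin with the size of $G(n)$, which is known [K, Cor.~3.6]. Put
$$P_m:=\prod_{i=1}^m(1-2^{-i}),\qquad P:=\lim_{m\to\infty}P_m>0,\qquad \theta_n:=\sum_{x\in\mathbb Z+n/2}2^{-x^2}.$$
Note that $\theta_n$ depends only on the parity of $n$.

{\bf Lemma 1:} One has $G(n)\sim P^{-1}\theta_n\,2^{n^2/4}$, and $2.1289<\theta_n<2.1290$.

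{\it Proof.} The number of $d$-dimensional subspaces of $V$ is
$$\prod_{i=0}^{d-1}\frac{2^n-2^i}{2^d-2^i}\ =\ 2^{d(n-d)}\,\frac{P_n}{P_d\,P_{n-d}}.$$
Substituting $d=n/2+x$ and summing, we get
$$2^{-n^2/4}\,G(n)\ =\sum_{x\in\mathbb Z+n/2,\ |x|\le n/2}2^{-x^2}\,\frac{P_n}{P_{n/2+x}\,P_{n/2-x}}.$$
Since $P_m$ decreases, the fraction is at most $1/P$. For fixed $x$ it tends to $1/P$ as $n\to\infty$ through the integers of one parity. Dominated convergence gives the first claim. The second follows from
\begin{align*}
\theta_0&=1+2\,(2^{-1}+2^{-4}+2^{-9}+2^{-16}+\cdots)=2.12893\ldots,\\
\theta_1&=2^{3/4}\,(1+2^{-2}+2^{-6}+2^{-12}+2^{-20}+\cdots)=2.12893\ldots,
\end{align*}
where the omitted terms in each bracket add up to less than $2^{-23}$. \hfill $\blacksquare$

In particular $G(m)/2^{m^2/4}$ lies between two positive constants for all $m\ge0$. Nothing more is needed until Section 3.

{\bf Lemma 2:} If $\sigma\in S_n$ has $r$ cycles, then
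\begin{enumerate}
\item[(a)] \quad $|\Lat(T_\sigma)|\ \le\ G(r)\,G(n-r)$,
\item[(b)] \quad $|\Lat(T_\sigma)|\ \le\ 2^{nr}$.
\end{enumerate}

{\it Proof.} (a) Let $Q:=T_\sigma-I$. Its kernel consists of the vectors that are constant on each cycle, so $\dim\ker Q=r$ and $\dim\im Q=n-r$. For $X\in\Lat(T_\sigma)$ the subspace $Y:=Q(X)$ of $\im Q$ satisfies
$$Y\ \subseteq\ X\ \subseteq\ Q^{-1}(Y).$$
There are at most $G(n-r)$ choices for $Y$. Once $Y$ is chosen there are at most $G(r)$ choices for $X$, because $Q^{-1}(Y)/Y$ has dimension $r$.

(b) View $V$ as a module over $R:=GF(2)[t]$, with $t$ acting as $T_\sigma$. The invariant subspaces are then the submodules. Choosing one unit vector from each cycle gives generators $v_1,\dots,v_r$ of $V$. Since $R$ is a principal ideal domain, every submodule $X$ is also generated by $r$ vectors.

Indeed, put $V_j:=Rv_1+\cdots+Rv_j$ and $V_0:=0$. Let $f_j$ generate the ideal $\{f\in R: fv_j\in X+V_{j-1}\}$, and pick $x_j\in X\cap(f_jv_j+V_{j-1})$. Then $X\cap V_j=Rx_j+(X\cap V_{j-1})$, and so $X=Rx_1+\cdots+Rx_r$.

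As $V$ has only $2^{nr}$ $r$-tuples of vectors, (b) follows. \hfill $\blacksquare$

These two bounds dispose of all permutations other than the identity and the transpositions.

{\bf Lemma 3:} $\displaystyle\sum_{r(\sigma)\le n-2}|\Lat(T_\sigma)|\ =\ O\big(n^4\,2^{-n}\,G(n)\big)$.

{\it Proof.} We may assume $n\ge16$. By Lemma 2(b), the permutations with fewer than $5\log n$ cycles contribute at most $n!\,2^{5n\log n}\le 2^{6n\log n}$, which is $O(2^{-n}G(n))$.

Now let $5\log n\le r\le n-2$ and put $k:=n-r$. A permutation with $r$ cycles is a product of $k$ transpositions, so there are at most $n^{2k}$ such permutations. By Lemma 2(a), each has
$$|\Lat(T_\sigma)|\ =\ O\big(2^{(r^2+k^2)/4}\big)\ =\ O\big(2^{-kr/2}\,G(n)\big).$$
From $kr=2n-4+(k-2)(r-2)$ and $2n^22^{-r/2}\le 2n^{-1/2}\le\frac12$ we obtain
$$n^{2k}\,2^{-kr/2}\ =\ 4n^42^{-n}\,\big(2n^22^{-r/2}\big)^{k-2}\ \le\ 4n^42^{-n}\cdot2^{-(k-2)}.$$
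The sum of the right hand side over all $k\ge2$ is $8n^42^{-n}$. \hfill $\blacksquare$

By Lemma 2(a) the $\binom n2$ transpositions contribute at most $n^2G(n-1)=o(G(n))$ to \eqref{CF}. Together with Lemma 3 this proves \eqref{asym}.

\vskip 0.6cm

{\bf 3. The main Theorem}

To find the error in \eqref{asym} it remains to treat the transpositions exactly.

{\bf Theorem:} As $n\to\infty$,
\begin{equation}\label{exp}
n!\,b(n)\ =\ G(n)+n(n-1)\,G(n-1)+O\big(n^4\,2^{-n}\,G(n)\big).
\end{equation}
Moreover, every sufficiently large $n$ satisfies
\begin{equation}\label{main}
\Big(1+2^{-\frac n2+2\log n+0.2499}\Big)\frac{G(n)}{n!}\ \le\ b(n)\ \le\ \Big(1+2^{-\frac n2+2\log n+0.2501}\Big)\frac{G(n)}{n!}.
\end{equation}

{\it Proof.} Let $\sigma$ be the transposition $(i,j)$ and put $v:=e_i+e_j$. The map $Q=T_\sigma-I$ has image $\{0,v\}$, and its kernel is a hyperplane $H$ containing $v$. Hence $Q(X)\subseteq X$ if and only if $X\subseteq H$ or $v\in X$. Each of these conditions is met by $G(n-1)$ subspaces $X$, and both are met by $G(n-2)$. Thus
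$$|\Lat(T_\sigma)|\ =\ 2G(n-1)-G(n-2).$$
There are $\binom n2$ transpositions, and $G(n-2)=O(2^{-n}G(n))$. So \eqref{CF} and Lemma 3 give \eqref{exp}.

By Lemma 1 we have $G(n-1)/G(n)\sim(\theta_{n-1}/\theta_n)\,2^{-n/2+1/4}$. Since $n^42^{-n}=o(n^22^{-n/2})$, dividing \eqref{exp} by $G(n)$ yields
\begin{equation}\label{rate}
\frac{n!\,b(n)}{G(n)}-1\ \sim\ \frac{\theta_{n-1}}{\theta_n}\cdot2^{-\frac n2+2\log n+\frac14}.
\end{equation}
Finally $|\log(\theta_{n-1}/\theta_n)|<\log(2.1290/2.1289)<0.00007$, so \eqref{rate} implies \eqref{main}. \hfill $\blacksquare$

Here is how \eqref{main} relates to the statement printed in [W2]. Estimates (22) and (23) of that paper give the relative error as $\binom n2\,2^{-n/2+1.25}$, up to a factor close to $1$, in agreement with \eqref{rate}. In the concluding step, however, $\binom n2$ is replaced by $2^{2\log n}$ instead of $2^{2\log n-1}$. The printed upper bound, with $1.2501$, is a weaker consequence of \eqref{main}. The printed lower bound, with $1.2499$, contradicts \eqref{main} for all large $n$.

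As an illustration, the value of $b(25)$ listed in [S] makes the left side of \eqref{rate} about $0.14$. The right side is about $0.13$, whereas the exponent $1.25$ would give $0.26$.

Formula \eqref{rate} also identifies the exact constant in the exponent. It is $\frac14-\log(\theta_0/\theta_1)$ for even $n$ and $\frac14+\log(\theta_0/\theta_1)$ for odd $n$.

\vskip 0.6cm

{\bf 4. About the proofs of Wild and others}

The closest earlier work is [W2], and we have borrowed from it. The reduction \eqref{CF} and the count for a transposition are taken from there. The idea behind Lemma 2(a) comes from Brickman and Fillmore [BF, Thm.~7], who describe the invariant subspaces of a nilpotent map as a union of intervals $[Y,Q^{-1}(Y)]$. Wild derives from this the analogue of Lemma 2(a) for the primary component of $T_\sigma$ belonging to $t+1$, on which $T_\sigma-I$ is nilpotent [W2, Lemma 3(a)]. The fact about generators in Lemma 2(b) is textbook algebra. The limits in Lemma 1 were evaluated numerically by Wild and expressed through theta functions by Kousidis [K]; see also [DR].

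The simplification has two sources. First, the interval argument does not need nilpotency, so it applies to $T_\sigma-I$ on all of $V$. Second, the permutations for which it is too weak have so few cycles that merely counting generators suffices.

In [W2], by contrast, $V$ is split into primary components. The components not belonging to $t+1$ are handled by a semisimple-plus-nilpotent decomposition and by counting subspaces over extension fields. The remaining component needs a second, iterated bound. Then $S_n$ is divided into four classes, and the last class is divided into four more to reach the Theorem. All of this is replaced here by Lemmas 2 and 3, which also give the explicit remainder in \eqref{exp}. (Our comparison, including the remark on the constants, refers to the 2004 preprint and not to the journal version.)

Hou [H1] extended \eqref{asym} to $GF(q)$. As reported in [DR], his bound for the nontrivial terms of the Cauchy--Frobenius sum has the form $O(q^{n^2/4-\varepsilon n+A\sqrt n})$, which is not precise enough for \eqref{main}. For permutation equivalence our argument covers this case too. Over a fixed field $GF(q)$, the asymptotic formula of Lemma 1 and Lemmas 2 and 3 hold with $q$ in place of the base $2$, by the same proofs. They give \eqref{asym} with relative error $O(n^2q^{-n/2})$, the implied constant now depending on $q$.

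Lefmann, Phelps and R\"odl [LPR] show that almost all binary codes of a prescribed dimension, not too close to $0$ or $n$, have no nontrivial automorphism. Li, Wang and Zhou [LWZ] prove this over every finite field, again using primary decomposition. For that question it is enough to examine automorphisms of prime order, whereas \eqref{CF} involves every permutation. We neither use nor reprove these results.

\begin{center}
{\bf References}
\end{center}
\begin{enumerate}
\item[{[BF]}] L. Brickman and P.A. Fillmore, The invariant subspace lattice of a linear transformation, Canad. J. Math. {\bf 19} (1967) 810--822.
\item[{[DR]}] A. Di Giusto and A. Ravagnani, The asymptotic number of equivalence classes of linear codes with given dimension, arXiv:2510.14424.
\item[{[H1]}] X.-D. Hou, On the asymptotic number of non-equivalent $q$-ary linear codes, J. Combin. Theory Ser. A {\bf 112} (2005) 337--346.
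\item[{[H2]}] X.-D. Hou, On the asymptotic number of non-equivalent binary linear codes, Finite Fields Appl. {\bf 13} (2007) 318--326.
\item[{[K]}] S. Kousidis, Asymptotics of generalized Galois numbers via affine Kac-Moody algebras, arXiv:1109.2546.
\item[{[L]}] R.F. Lax, On the character of $S_n$ acting on subspaces of $\mathbb F_q^n$, Finite Fields Appl. {\bf 10} (2004) 315--322.
\item[{[LPR]}] H. Lefmann, K.T. Phelps and V. R\"odl, Rigid linear binary codes, J. Combin. Theory Ser. A {\bf 63} (1993) 110--128.
\item[{[LWZ]}] X. Li, Q. Wang and Y. Zhou, The automorphism groups of random linear codes, arXiv:2607.23936.
\item[{[O]}] J.G. Oxley, Matroid Theory, Oxford University Press 1997.
\item[{[S]}] The On-Line Encyclopedia of Integer Sequences, entry A076766.
\item[{[W1]}] M. Wild, The asymptotic number of inequivalent binary codes and nonisomorphic binary matroids, Finite Fields Appl. {\bf 6} (2000) 192--202.
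\item[{[W2]}] M. Wild, The asymptotic number of binary codes and binary matroids, arXiv:cs/0408011 (2004). Journal version: SIAM J. Discrete Math. {\bf 19} (2005) 691--699.
\end{enumerate}

\end{document}
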